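# 2-knots of shadow-complexity at most two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Naoe classified the 2-knots of shadow-complexity one whose group is not infinite cyclic. We remove this hypothesis and classify the 2-knots of shadow-complexity two. We also show that shadow-complexity takes every non-negative integer value, and that the least special shadow-complexity of a nontrivial 2-knot is three.

## 1. Results

We work in the smooth (equivalently, PL) category, and all 3- and 4-manifolds are orientable. Knots are considered up to diffeomorphism of pairs, without orientations.

A *shadow* of a 2-knot $K\subset S^4$ is a locally flat simple polyhedron containing $K$ whose exterior is a 4-dimensional 1-handlebody. The *shadow-complexity* $\mathrm{sc}(K)$ is the least number of (true) vertices of a shadow of $K$. The invariant $\mathrm{sc}^{\rm sp}(K)$ is the same minimum over *special* shadows, those with empty boundary and simply connected regions.

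### Previous results

Naoe [N] introduced these invariants and proved the following, which to my knowledge are the best results so far.

* $\mathrm{sc}(K)=0$ if and only if $K$ is trivial.
* **If the group of $K$ is not $\mathbb Z$**, then $\mathrm{sc}(K)=1$ if and only if $K$ belongs to an explicit family $K_n$, $n\ne0$. The Alexander polynomial of $K_n$ is $2-t^n$ for $n>0$ and $1-t^n+t^{2n}$ for $n<0$.
* No knot has $\mathrm{sc}^{\rm sp}=1$, and $\mathrm{sc}^{\rm sp}(K_n)\le5$. The value of $\mathrm{sc}^{\rm sp}$ was not determined for any nontrivial knot.

Naoe noted that the smooth unknotting conjecture would remove the hypothesis on the group. A counterexample to that conjecture has since been announced [O]. Nothing here depends on the status of that conjecture or of the smooth Poincaré conjecture.

### New results

The complement of the trivial 2-knot in $S^1\times S^3$ has free fundamental group, generated by a meridian $\mu$ and the circle factor $x$. Surgery on the loop
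$$x^{j+1}\mu^p x^{-j}\mu^q$$
turns $S^1\times S^3$ into $S^4$, and the trivial knot into a knot that we call $K_j(p,q)$.

**Theorem A.** *Let $K$ be any 2-knot.*

1. *$\mathrm{sc}(K)=1$ if and only if $K\cong K_1(p,\pm p)$ with $p\ne0$. These are Naoe's knots $K_n$, $n\neq 0$.*
2. *$\mathrm{sc}(K)=2$ if and only if $K$ is one of the following:*
   * *$K_1(p,q)$ with $pq\ne0$ and $|p|\ne|q|$;*
   * *$K_2(p,\pm p)$ with $p\neq0$;*
   * *a connected sum of two knots of shadow-complexity one, with any orientations.*
3. *Two knots with $\mathrm{sc}\le2$ are equivalent if and only if their Alexander polynomials agree up to units and $t\leftrightarrow t^{-1}$.*

The next result places no bound on the total number of vertices.

**Theorem B.** *Suppose $K$ has a shadow without boundary in which each component of the singular set has at most two vertices. If the group of $K$ is $\mathbb Z$, then $K$ is smoothly trivial.*

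**Theorem C.** *The commutator subgroup of the group of $K$ is normally generated by $\mathrm{sc}(K)$ elements. The connected sum of $k$ copies of $K_1(p,p)$, $p>0$, has shadow-complexity exactly $k$. Thus every positive value is taken by infinitely many knots.*

**Theorem D.** *Every nontrivial 2-knot has $\mathrm{sc}^{\rm sp}\ge3$. Equality holds for all $K_1(p,q)$ with $pq\ne0$, and in particular for all $K_n$, $n\neq 0$.*

The method of cutting shadows along horizontal and vertical compressing discs, and of describing the resulting manifolds by presentations, comes from Martelli [M] and Koda–Martelli–Naoe [KMN]. Property R is used in a similar way in [KN] and [N]. Naoe's proof relies on the Dehn filling computations of [KMN]. We avoid these by using Hantzsche's embedding obstruction (Lemma 3.4), which gives an induction valid for any number of vertices.

## 2. Knots from presentations

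Write $Y_k=\#_kS^1\times S^2$ and $U_k=\#_kS^1\times S^3$ for $k\ge0$.

A *marked presentation* is $P=(x_0,\dots,x_k\mid r_1,\dots,r_k;m)$, where the words $r_1,\dots,r_k,m$ form a basis of the abelianized free group. Identify the free group with $\pi_1U_{k+1}$. Let $M(P)$ be the result of surgery on the $r_i$. A further surgery on $m$ gives a manifold $\Sigma(P)$, with belt sphere $K(P)$. When counting occurrences of a letter, we include those of its inverse.

**Lemma 2.1.** *The pairs $(M(P),m)$ and $(\Sigma(P),K(P))$ depend only on $P$. They are unchanged by changing the free basis, by conjugating or inverting a word, and by using a relator to eliminate a generator that occurs in it exactly once.*

*Proof.* Homotopic systems of circles in a 4-manifold are isotopic. Twists along the spheres $\mathrm{pt}\times S^3$ change the framings of our circles by the values of an arbitrary class in $H^1(U_{k+1};\mathbb Z/2)$. Since the circles form a homology basis, all framings are equivalent.

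Slides and reversals of the 1-handles of $\natural_{k+1}S^1\times B^4$ realize all basis changes. For an elimination, first change basis so that the relator is a generator. Surgery on it then turns $U_{k+1}$ into $U_k$. ∎

We write $\sim$ for equivalence under these moves. When $m$ is a generator $\mu$, we write $P=\langle\mu,x_1,\dots,x_k\mid r_1,\dots,r_k\rangle$. Then $K(P)$ arises from the trivial knot in $U_k$, with meridian $\mu$, by surgery on the $r_i$ in its complement.

For such presentations, $P[g]$ is obtained by replacing $\mu$ with $\mu^g$ in the relators. The product $P*Q$ is the union of $P$ and $Q$, sharing only $\mu$. Put
$$O=\langle\mu\mid\ \rangle,\qquad R_j(p,q)=\langle\mu,x\mid x^{j+1}\mu^px^{-j}\mu^q\rangle .$$
Thus $K(O)$ is trivial, $K(R_j(p,q))=K_j(p,q)$, and $R_j(p,q)\sim O$ if $pq=0$. With $p,q$ ranging over $\mathbb Z$, define
$$\mathcal L_0=\{O\},\qquad \mathcal L_1=\mathcal L_0\cup\{R_1(p,\pm p)\},$$
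$$\mathcal L_2=\{R_1(p,q)\}\cup\{R_2(p,\pm p)\}\cup\{P*Q:P,Q\in\mathcal L_1\}.$$
Each list is closed under $P\mapsto P[g]$, and $\mathcal L_i*\mathcal L_j\subset\mathcal L_{i+j}$ for $i+j\le2$.

A pair $(W,K)$ has *type $P$* if it is diffeomorphic to $(\Sigma(P)\#\Omega,K(P))$ for some homotopy sphere $\Omega$. If $P$ is a product of presentations $R_j(p,q)$, setting $\mu=1$ turns its relators into the free generators, so $\Sigma(P)=S^4$. If also $W=S^4$, then $\Omega\cong S^4\#\Omega\cong S^4$. Hence:

> (†) If $(S^4,K)$ has type $P\in\mathcal L_2$, then $K\cong K(P)$.

**Lemma 2.2.** *Let $P=(x,y\mid r;m)$ be a marked presentation.*

(a) *If $m=y$ and $x$ occurs at most three times in $r$, then $P\sim O$ or $P\sim R_1(p,q)$.*

(b) *If $\langle x,y\mid r\rangle\cong\mathbb Z$, then $P\sim O$.*

(c) *Suppose each generator occurs at most three times in $r$ and $m$ together. Then either $P\sim O$, or each occurs exactly three times and $P\sim R_1(\pm1,\pm1)$, with independent signs.*

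*Proof.* (a) The exponent sum of $x$ is $\pm1$. If $x$ occurs once, eliminate it. Otherwise we may take $r=xy^axy^px^{-1}y^q$, and we substitute $xy^{-a}$ for $x$.

(b) By Whitehead's theorem, a nontrivial relator that defines a free group belongs to a free basis [LS, Proposition II.5.10].

(c) Reduce $r$ cyclically. Its two exponent sums are coprime. If a generator occurs at most once in $r$, then $P\sim O$. They cannot both occur twice, by coprimality. They cannot both occur three times, since $m\ne1$. So we may assume that $x$ occurs three times, $y$ occurs twice, and $m=y^{\pm1}$. Write $r$ as in (a). Then $p,q\ne0$ and $|a|+|p|+|q|=2$. ∎

A *circle sum* of 4-manifolds $W_1,W_2$ along circles $\gamma_i\subset W_i$ is formed by deleting tubular neighbourhoods of the circles and gluing by the restriction of a diffeomorphism between these neighbourhoods. Its trace $S^1\times B^3\times I$ consists of a 1-handle and a 2-handle. So a circle sum is a surgery on $W_1\#W_2$ along $\gamma_1\gamma_2^{\pm1}$. If $\gamma_2$ is null-homotopic, the result is the connected sum of $W_2$ and a surgery on $W_1$ along $\gamma_1$.

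**Lemma 2.3.** *Let $(W,K)$ have type $P$.*

(a) *Its connected sum with a pair of type $Q$ has type $P*Q[\pm1]$.*

(b) *If $\gamma\subset W\setminus K$ is freely homotopic there to $\mu^g$, then $K$ has type $P*Q[\pm g]$ in a circle sum of $(W,\gamma)$ and $(M(Q),\mu)$.*

*Neither operation introduces a new homotopy sphere summand.*

*Proof.* Part (a) holds because a connected sum of trivial knots in $U_k$ and $U_l$ is the trivial knot in $U_{k+l}$. For (b), isotope $\gamma$ to $\mu^g$ and call the marked generator of $Q$ $\mu'$. The circle sum adds the relator $\mu^g\mu'^{\pm1}$, which eliminates $\mu'$. ∎

## 3. Cutting shadows

From now on, simple polyhedra are connected, and their boundaries are unions of circles. Each polyhedron $Z$ comes with a *thickening* $N(Z)$. This is a 4-manifold that collapses onto $Z$, in which $Z$ is proper and locally flat. We use two standard facts [T, KMN].

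* Over a two-sided simple closed curve in a region lies a properly embedded solid torus in $N(Z)$. Cutting along it gives thickenings of the parts. Conversely, thickenings can be glued along neighbourhoods of boundary curves. Attaching a 2-handle along a boundary curve caps that curve with a disc.
* If $\partial Z=\emptyset$, the gleams determine $(N(Z),Z)$. The intersection number of cycles $\sum a_iF_i$ and $\sum b_iF_i$, where the $F_i$ are the regions, is $\sum a_ib_i\,\mathrm{gl}(F_i)$.

If $\partial N$ is some $Y_k$, let $\widehat N$ be the closed manifold obtained by gluing on a 1-handlebody. It is unique relative to $N$, because every diffeomorphism of $Y_k$ extends over the 1-handlebody [LP]. Call $Z$ *closable* if $\partial N(Z)$ is some $Y_k$, and then put $W(Z)=\widehat{N(Z)}$.

A knot in a 3-manifold is *primitive* if it meets an embedded sphere transversely in one point. Equivalently, its meridian bounds a disc in its exterior.

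**Lemma 3.1.** *If two 4-dimensional 1-handlebodies are glued along solid tori in their boundaries, and one core is primitive, the result is a 1-handlebody.*

*Proof.* The primitive core is the circle factor of an $S^1\times S^2$ summand. By [LP], its handlebody is $(S^1\times B^3)\natural H$, with $H$ a 1-handlebody and the core equal to $S^1\times\mathrm{pt}$. Gluing $S^1\times B^3$ along this solid torus only adds a collar to the other handlebody. ∎

We also use the following theorem of Gabai and Scharlemann, in the form given in [MSZ, Theorem 5.1]: *a knot in $Y_k$ with a surgery yielding $Y_{k+1}$ is an unknot in a ball, and the slope is zero.*

**Lemma 3.2.** *Let $N$ be obtained from $N_0$ by attaching a 2-handle along $L$, where $\partial N_0\cong Y_k$ and $\partial N\cong Y_l$.*

(a) *If $L$ is null-homologous in $N_0$ and $N$ has zero intersection form, then $\widehat N\cong\widehat{N_0}$ relative to $N_0$.*

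(b) *If $N_0$ is a 1-handlebody in which $L$ is not null-homologous, then $N$ is a 1-handlebody.*

*Proof.* (a) Some class in $H_2(N)$ runs once over the handle. It pairs trivially with all surfaces in $\partial N_0$, so $L$ is null-homologous in $\partial N_0$. A capped Seifert surface has square zero, so the framing is zero and $l=k+1$. Thus $L$ is a 0-framed unknot, and a 3-handle cancels the 2-handle.

(b) Here $l=k-1$, so the dual knot is a 0-framed unknot. Hence $L$ is primitive, and Lemma 3.1 applies to $N_0$ and the 2-handle. ∎

Now let $Z=Z_1\cup_\gamma Z_2$ and $N(Z)=N_1\cup_VN_2$, where $V$ is the solid torus over $\gamma$. Put $E_i=\partial N_i\setminus\operatorname{int}V$, so that $\partial N(Z)=E_1\cup E_2$. Write $E_i(\lambda)$ for the Dehn filling along a slope $\lambda$ on $\partial V$.

**Lemma 3.3** (cf. [M, KMN]). *Suppose $\lambda$ bounds a disc in $E_1$ or $E_2$, and each $E_i(\lambda)$ is some $Y_k$. Then $Z$ is closable, and the following hold.*

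(V) *If $\lambda$ is the meridian of $V$, then the $Z_i$ are closable, and $W(Z)$ is a circle sum of $W(Z_1)$ and $W(Z_2)$ along $\gamma$.*

(H) *If $\lambda$ is a longitude, let $Z_i^+$ be $Z_i$ capped by a 2-handle with framing $\lambda$. Then $W(Z)=W(Z_1^+)\#W(Z_2^+)$. A sphere in $Z$ containing $\gamma$ is the connected sum of its two capped halves.*

*Proof.* Take 1-handlebodies $H_i$ bounded by $E_i(\lambda)$, and glue them along the filling solid tori $V'$. One core is primitive, so the result is a 1-handlebody with boundary $E_1\cup E_2$. Therefore
$$W(Z)=(N_1\cup_{E_1}H_1)\cup_{V\cup V'}(N_2\cup_{E_2}H_2).$$
In case (V), the $i$-th part is $W(Z_i)$ minus a neighbourhood $V\times I$ of $\gamma$. In case (H), it is $W(Z_i^+)$ minus the 2-handle. That handle is a 4-ball which meets the capped half-sphere in its standard core disc. ∎

**Lemma 3.4.** *If $Z$ is closable and $N(Z)$ embeds in a homology 4-sphere, then (V) or (H) applies to $\gamma$.*

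*Proof.* Since $\pi_1\partial N(Z)$ is free, $\partial V$ compresses, say in $E_1$ along $\lambda$. Thus $E_1=(S^1\times D^2)\#Y$ with meridian $\lambda$, and $\partial N(Z)=Y\#E_2(\lambda)$. By prime decomposition, each of $Y$, $E_2(\lambda)$ and $E_1(\lambda)=Y\#Y_1$ is some $Y_k$.

Let $\delta\ge0$ be the intersection number of $\lambda$ with the meridian of $V$. Then $H_1(\partial N_1)=H_1(Y)\oplus\mathbb Z/\delta$.

For a closed 3-manifold in a homology 4-sphere, the torsion of $H_1$ has the form $A\oplus A$ [H]. Indeed, $H_1$ is the direct sum of the first homology groups of the two sides, whose torsion subgroups are isomorphic by Alexander duality. Hence $\delta\in\{0,1\}$. ∎

## 4. Models and their reduction

A *block* is a regular neighbourhood $B$ of a connected component $S$ of the singular set of a simple polyhedron, with discs attached to some components of $\partial B$. A *piece* is a block or a sphere with zero or more holes.

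The *curves* of a block are all the components of $\partial B$, viewed as cyclic paths in $S$. If $S$ has $n$ vertices, $\pi_1S$ has rank $n+1$. The thickening of the block is a 1-handlebody with spine $S$, together with a 2-handle for each disc.

A *corner* is an unordered pair of distinct half-edges at a vertex. Since the link of a vertex is the complete graph on four points, for $n\geq1$ we have:

> (∗) The curves are reduced cyclic paths which together use each corner exactly once. In particular they cross each edge three times, and their total length is $6n$.

Conversely, any such system of paths in a connected 4-valent graph defines a block $B$.

Let $W$ be a homotopy 4-sphere and $K\subset W$ a 2-sphere. A *model* of $(W,K)$ consists of:

* a closable polyhedron $Z\supset K$;
* disjoint two-sided *cut curves* in regions, dividing $Z$ into pieces;
* a division of the components of $\partial Z$ into *surgered* and *free* curves, such that surgery on the former, with some framings, turns $(W(Z),K)$ into $(W,K)$.

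Write $n(Z)$ and $f(Z)$ for the numbers of vertices and free curves.

Pushing the surgered curves off $N(Z)$ embeds $N(Z)$ in $W$. So Lemma 3.4 is available, and the thickenings of all parts of $Z$ have zero intersection form. Capping the surgered curves makes $Z$ simply connected. Hence every cut curve separates, and the pieces form a tree.

A shadow of $K\subset S^4$ without boundary gives a model. It is simply connected, so its regions are planar, and we cut along the boundary of a neighbourhood of the singular set. By [N, Lemma 6.1], **$\mathrm{sc}(K)$ is attained by a shadow without boundary**.

A *leaf* is a closable piece $Z$ with zero intersection form and a chosen boundary curve $\gamma$, its other boundary curves being labelled surgered or free. We require that the surgeries turn $W(Z)$ into a manifold $M$ with $\chi(M)=0$ and with $H_1(M)\cong\mathbb Z$ generated by $\gamma$.

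**Lemma 4.1.** *If a model $Z$ of $(W,K)$ has a cut curve, one of the following holds. In each case the new models have fewer cut curves.*

(I) *$(W,K)$ is a connected sum of two pairs, whose models divide between them the singular components and free curves of $Z$.*

(II) *$(W,K)=(W_1\#\Omega,K)$ for a homotopy sphere $\Omega$. The pair $(W_1,K)$ has a model whose singular components and free curves are among those of $Z$. The other free curves of $Z$ are null-homotopic in $W\setminus K$.*

(III) *$Z=Z_1\cup_\gamma Z_2$, where $Z_1$, with $\gamma$ free, is a model of a pair $(W_1,K)$, and $Z_2$ is a leaf with manifold $M$. The manifold $W$ is a circle sum of $W_1$ and $M$ along $\gamma$.*

*Proof.* Suppose a cut curve lies in $K$. A compressing disc as in (V), together with a meridian disc of $V$, would form a sphere meeting $K$ transversely once. This is impossible in $W$. So (H) applies and gives (I).

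Otherwise $K$ lies in a single piece. Choose $\gamma$ cutting off a terminal piece $Z_2$ of the tree that does not contain $K$. Case (H) gives (II).

In case (V), $W$ is a circle sum of manifolds $W_1,W_2$, obtained from $W(Z_1),W(Z_2)$ by the prescribed surgeries. Since $H_1(W)=0$, the curve $\gamma$ generates each $H_1(W_i)$. Since $\chi(W_1)+\chi(W_2)=2$, one of the two manifolds, say $A$, has $H_1(A)=\mathbb Z$. Call the other one $A'$.

The map $\pi_1A\to\mathbb Z\to\langle\gamma\rangle\subset\pi_1A'$ induces a surjection $\pi_1W\to\pi_1A'$. So $A'$ is simply connected. Now $\chi(A)\ge0$ and $\chi(A')\ge2$, so both are equalities, and $A'$ is a homotopy sphere.

If $A'=W_1$, we have (III). If $A'=W_2$, declare $\gamma$ a surgered curve of $Z_1$ to obtain (II). ∎

## 5. The piece containing the knot

**Proposition 5.1.** *Let $Z$ be a model of $(W,K)$ with $n$ vertices and no cut curves.*

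(a) *$\pi_1(W\setminus K)$ is generated by a meridian and at most $n$ other elements.*

(b) *If $n\le2$, then $(W,K)$ has type $O$ or $R_1(p,q)$. It has type $O$ if in addition $n\le1$ or $\partial Z=\emptyset$.*

*Proof.* If $Z$ is a surface, then $Z=K$ and the knot is trivial. Otherwise $K$ is a union of closures of disc regions. So $S\cap K$ is connected and contains a cycle. Hence $N(Z)$ is obtained from $N(K)=S^2\times D^2$ by attaching $b_1(S)-b_1(S\cap K)\le n$ 1-handles and some 2-handles. This proves (a).

For (b), call a curve or disc of the block *outer* if it is not in $K$. If there are $s$ surgered curves, then
$$\chi(W(Z))=2-2s.$$

We first treat one *special case*: $Z$ is the suspension of the complete graph on four points. Each of its six regions is the only region shared by some two suspended triangles. So all gleams vanish. They also vanish for the standard embedding $Z\subset S^3\subset S^4$, whose exterior is a 1-handlebody. Thus $(W,K)$ is $S^4$ with a sphere lying in $S^3$, and $K$ is trivial.

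In general, a vertex on $K$ has valence 3 or 4 in $S\cap K$, and the number of trivalent vertices is even.

*Case 1: $S\subset K$.* Then $W(Z)$ is simply connected, so $s=0$. The outer curves go straight across each vertex, and so are generic closed curves on the sphere $K$. If there is more than one, they must be two embedded circles crossing twice, since their union is connected and $n\le2$. If both bound outer discs, we are in the special case. Otherwise there is at most one outer disc, and Lemma 3.2(a) shows that $K$ is trivial.

*Case 2: $S\not\subset K$.* There are then two trivalent vertices, joined by the unique edge $e$ not in $K$. The manifold $N(Z)$ is obtained from $N(K)\natural(S^1\times B^3)$ by attaching a 2-handle for each outer disc. Each outer curve alternates between $e$ and edges in $K$. Together the outer curves cross $e$ three times.

Suppose $s\geq1$. Since $\pi_1W(Z)$ is cyclic, the Euler characteristic forces $s=1$ and $b_1(W(Z))=1$. An outer disc therefore crosses $e$ twice, in opposite directions, and there is at most one such disc. By Lemma 3.2(a), $(W(Z),K)$ is the trivial knot in $U_1$. Now apply Lemma 2.2(a) to the surgered curve.

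Suppose $s=0$. Then $Z$ is simply connected, so it has one, two or three outer discs.

* With one disc, replace $N(K)$ by $S^1\times B^3$. By Lemma 3.2(b), this turns $N(Z)$ into a 1-handlebody of genus one. So surgery on $K$ gives $U_1$, and the dual circle generates its fundamental group. The type is $O$.
* With two discs, one crosses $e$ once and cancels the 1-handle. Lemma 3.2(a) applies to the other, and the type is $O$.
* With three discs, each is a bigon formed by $e$ and a different edge of $S\cap K$. This is the special case. ∎

## 6. Leaves

**Proposition 6.1.** *Let $(Z,\gamma)$ be a leaf with $n\le2$ vertices, $f$ free curves, and manifold $M$.*

(a) *$n+f\ge1$.*

(b) *If $n=0$ or $\pi_1M\cong\mathbb Z$, then $(M,\gamma)\cong(M(O),\mu)$.*

(c) *If $n+f\le2$, then $(M,\gamma)\cong(M(P),\mu)$ for some $P\in\mathcal L_n$. If also $f\ge1$, we may take $P=O$.*

*Proof.* If $Z$ is a surface, its boundary curves other than $\gamma$ represent a free basis of $\pi_1Z$. So $M=U_f$ and $f=1$.

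If $Z$ is a block and $S$ is a circle, every curve is a nonzero multiple of $S$, and the multiplicities add up to three. So there are no discs or surgered curves, and $M=U_1$. As $\gamma$ has multiplicity one, $f\ge1$.

Now let $n\ge1$. Call a curve a *relator* if it bounds a disc of the block or is surgered. Then $\pi_1M$ is $\pi_1S$ modulo the relators, so there are at least $n$ relators. Let $\phi:H_1(S)\to H_1(M)=\mathbb Z$ be the quotient map, with $\phi(\gamma)=1$.

### Step 1. The graphs

For $n=1$, the graph $S$ has two loops $x,y$. For $n=2$, with vertices $u,v$, there are two possibilities:

* the *parallel graph*, with four edges $a,b,c,d$ from $u$ to $v$;
* the *loop graph*, with edges $a,b$ from $u$ to $v$, a loop $x$ at $u$, and a loop $y$ at $v$.

A bar denotes a reversed edge. Curves are considered up to rotation and reversal.

**Among any two relators, one crosses some edge exactly once.** Indeed, since $\gamma$ is not a relator, the shorter of the two has length at most $3n-1$. If it crossed no edge exactly once, it would involve at most $n$ edges. It would then be a proper power of a loop or of a bigon such as $a\bar b$, contrary to (∗).

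In the loop graph, call the curves $x$ and $y$ *short*, if they occur, and call all other curves *long*. A long curve makes *passages* at $u$ and $v$ alternately. In a passage at $u$, it arrives along $a$ or $b$, reads a power of $x$, and leaves along $a$ or $b$. By (∗) there are three passages at $u$, and they form one of two patterns.

| Pattern | Passages | Exponents if $x$ is a curve | Exponents otherwise |
|---|---|---|---|
| 1 | $a$ to $b$, with exponent $0$; $a$ to $a$; $b$ to $b$ | the last two have absolute values $1,1$ | the last two have absolute values $1,2$, in some order |
| 2 | three from $a$ to $b$ | $\{-1,0,1\}$ | $\{-1,0,2\}$, after orienting $x$ suitably |

The same holds at $v$. There are at most three long curves. If there are three, each makes one passage at each vertex, and the patterns at $u$ and $v$ agree. The long curves are then
$$a\bar b,\quad x^iay^j\bar a,\quad x^kby^l\bar b \tag{1}$$
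or
$$x^iay^{\sigma(i)}\bar b, \tag{2}$$
where in (2) $\sigma$ is a bijection between the two sets of exponents.

### Step 2. More than $n$ relators

We show that in this case $(M,\gamma)\cong(M(O),\mu)$.

Let $n=1$. By Step 1, $\pi_1M$ is cyclic. At most two curves have length one. So if there were three or more relators, the curves would have lengths $1,1,2,2$. A relator of length one and a relator $x^{\pm1}y^{\pm1}$ would then kill $H_1(S)$. Hence there are exactly two relators.

Let $n=2$. Call two relators $r,r'$ a *good pair* if there are edges $e,e'$ such that $r$ crosses $e$ once and avoids $e'$, while $r'$ crosses $e'$ once. A good pair eliminates two generators, so it makes $\pi_1M$ cyclic.

**Claim.** *Either there are exactly three relators and they include a good pair, or the relators are*
$$x,\quad y,\quad x^{\pm1}ay^{\pm1}\bar a,\quad x^{\pm1}by^{\pm1}\bar b. \tag{3}$$

*Parallel graph.* Lengths are even, and the relators have total length at most 10. So one relator is a bigon, say $a\bar b$. Delete $a$ and $b$ from the other curves. Both corners $\{a,b\}$ are already used, so this leaves nonempty cyclically reduced words in $c,d$. Those coming from relators have total length at most 5 and span a subgroup of rank one in $\mathbb Z^2$.

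If none of these relator words contained a letter exactly once, there would be two of them, a power of $c$ and a power of $d$. These span rank two. So one of them forms a good pair with $a\bar b$.

Suppose there were three or more such words. Then all have length at most 3, and one is a single letter, say $c$. They all have exponent sum zero in $d$, so they are powers of $c$. They use all three occurrences of $c$, leaving none for a curve through a corner $\{c,d\}$. This is a contradiction.

*Loop graph.* Suppose there are three long relators. Then $\gamma$ is short, say $\gamma=x$. In (1) or (2), the relator avoiding $x$ and a relator crossing $x$ once form a good pair. If $y$ were a relator, these two would force $\phi(x)=0$. So there are exactly three relators.

Otherwise there are at most two long relators, and we may assume $x$ is a relator. If $y$ is also a relator, then $x,y$ form a good pair. If moreover there are four relators, $\gamma$ is the third long curve. Since $\phi(a\bar b)\ne0$, we are then in case (3).

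If $y$ is not a relator, there are exactly two long relators. One of them makes only one passage at each vertex. Such a curve crosses $a$, $b$ or $y$ exactly once, and so forms a good pair with $x$, unless it is $x^iay^{\pm2}\bar a$ or $x^iby^{\pm2}\bar b$. In that event $y$ is not a curve, so $\gamma$ is the third long curve. The other long relator in (1) then forms a good pair with $x$. This proves the Claim.

Any three relators in (3) also include a good pair. So $\pi_1M\cong\mathbb Z$ in all cases.

If $Z$ has at most three discs, Step 1 or a good pair cancels all but at most one of the 2-handles against 1-handles. Lemma 3.2 then gives $W(Z)=U_k$ for some $k$. If $Z$ has four discs, they are attached along (3), and the first three form an embedded sphere. Then $N(Z)$ is $(S^2\times D^2)\natural(S^1\times B^3)$ with a 2-handle along a null-homologous curve. Lemma 3.2(a) gives $W(Z)=U_1$.

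Since $\chi(M)=0$, there are $k-1$ surgered curves. We have $k\le n+1\le3$. If $k=3$, then $n=2$ and some relator bounds a disc. This would make the free group of rank three a proper quotient of itself, which is impossible. So $k\le2$, and Lemma 2.2(b) completes this step.

### Step 3. Exactly $n$ relators

Now the relators and $\gamma$ form a basis of $H_1(S)$. By Step 1 and Lemma 3.2(b), $N(Z)$ is a 1-handlebody. Hence $W(Z)=\partial(N(Z)\times I)$, which is the result of surgery on $U_{n+1}$ along the boundaries of the discs. Thus $(M,\gamma)$ is given by the marked presentation
$$P=(\pi_1S\mid\text{relators};\gamma).$$
By Step 1, $P$ is equivalent to a presentation with two generators. Lemma 2.2(b) now proves (b), and Lemma 2.2(c) proves (c) for $n=1$.

It remains to treat $n=2$, $f=0$. There are exactly three curves $\gamma,r_1,r_2$. Their determinant in $H_1(S)=\mathbb Z^3$ must be $\pm1$.

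If a relator has length at most two, we may assume it is $x$ or $a\bar b$. Take $b$ as a maximal tree and eliminate $x$ or $a$, respectively. Lemma 2.2(c) then applies. So assume both relators have length at least three.

*Parallel graph.* The lengths of $(\gamma,r_1,r_2)$ may be taken to be $(4,4,4)$ or $(2,4,6)$. By (∗),
$$\gamma+r_1+r_2\equiv a+b+c+d\pmod2 .$$
So no curve crosses each edge exactly once, since the other two would then agree modulo 2. A curve of length four therefore has the form $e_1\bar e_2e_1\bar e_3$, with distinct $e_i$. It uses the corners $\{e_1,e_2\}$ and $\{e_1,e_3\}$ at both vertices.

For $(4,4,4)$, the three repeated edges are distinct. After relabelling, (∗) forces the curves to be $a\bar ba\bar d$, $b\bar cb\bar d$ and $c\bar ac\bar d$. Their determinant is $\pm7$.

For $(2,4,6)$, take $\gamma=a\bar b$. Up to symmetry there are three choices for $r_1$.

* If $r_1=a\bar ca\bar d$, then $r_2\equiv0\pmod2$.
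* If $r_1=c\bar ac\bar b$, then $r_1\equiv\gamma\pmod2$.
* If $r_1=c\bar ac\bar d$, the remaining corners force $r_2=a\bar db\bar cb\bar d$. The determinant is $\pm5$.

So none of these cases occurs.

*Loop graph, $\gamma$ long.* There are three long curves and no short ones. In (1), the determinant is $\pm(il-jk)$, with $\{|i|,|k|\}=\{|j|,|l|\}=\{1,2\}$. Its absolute value is $0$, $3$, $4$ or $5$. In (2), the rows are $(i,\sigma(i),1)$, where $\sigma$ permutes $\{-1,0,2\}$. The absolute value of the determinant is $0$ for the identity, $3$, $5$ or $8$ for a transposition, and $7$ for a 3-cycle. So this case does not occur either.

*Loop graph, $\gamma=x$.* Here $y$ is not a curve. We may assume that $r_1$ makes one passage at each vertex and $r_2$ makes two.

Suppose $r_1=x^{\pm1}ay^j\bar a$, up to exchanging $a$ and $b$. The determinant forces $j=\pm1$. Take $a$ as a maximal tree and eliminate $y$. The remaining relator contains $b$ at most three times, so Lemma 2.2(a) applies.

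Otherwise $r_1=x^iay^j\bar b$. Take $b$ as a maximal tree and eliminate $a=x^{-i}y^{-j}$. The remaining relator becomes
$$x^py^kx^qy^l,\qquad k+l=\pm1.$$
If $v$ has pattern 1, then $\{|k|,|l|\}=\{1,2\}$. If $v$ has pattern 2, then $|k|$ and $|l|$ are the distances from $j$ to the other elements of $\{-1,0,2\}$. They form the set $\{1,2\}$, $\{1,3\}$ or $\{2,3\}$.

The set $\{1,2\}$ gives a presentation $R_1(p',q')$. The set $\{1,3\}$ contradicts $k+l=\pm1$. For $\{2,3\}$ we have $j=2$. If $u$ also had pattern 2, then $r_2$ would make both its passages at $v$ in the same direction, giving $k+l=\pm5$. So $u$ has pattern 1. Then $|p|=|q|=1$, and $P\sim R_2(\pm1,\pm1)$ with independent signs.

In every case $P$ is equivalent to a member of $\mathcal L_2$. ∎

## 7. The induction

**Proposition 7.1.** *Let $Z$ be a model of $(W,K)$, and put $\pi=\pi_1(W\setminus K)$.*

(a) *$[\pi,\pi]$ is normally generated in $\pi$ by $n(Z)$ elements.*

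(b) *If each singular component has at most two vertices and $\pi\cong\mathbb Z$, then $(W,K)$ has type $O$.*

(c) *If $n(Z)+f(Z)\le2$, then $(W,K)$ has a type in $\mathcal L_{n(Z)}$, and every free curve is conjugate in $\pi$ to a power of the meridian.*

*Proof.* We induct on the number of cut curves. If there are none, use Proposition 5.1. For (a), multiply the extra generators by powers of the meridian to put them in $[\pi,\pi]$. For (b), use Lemma 2.2(b). For (c), a free curve forces $n(Z)\le1$, and so $\pi=\mathbb Z$.

Otherwise apply Lemma 4.1. Case (II) is immediate. In case (I), $\pi$ is the amalgam of the two knot groups along their meridians, and it surjects onto each. All three statements follow by induction and Lemma 2.3(a).

Consider case (III). Put $\pi'=\pi_1(W_1\setminus K)$, and let the leaf have $n$ vertices and $f$ free curves. The group $\pi$ is the pushout of $\pi'\leftarrow\mathbb Z\to\pi_1M$. Abelianizing $\pi_1M$ gives a surjection $\pi\to\pi'$.

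(a) The group $\pi_1M$ has $n+1$ generators. After Nielsen transformations, $n$ of them vanish in $H_1(M)=\mathbb Z$. Killing these $n$ elements abelianizes $\pi_1M$, and so turns $\pi$ into $\pi'$. Now apply induction to $Z_1$.

(b) We have $\pi'\cong\mathbb Z$. By induction $(W_1,K)$ has type $O$, and $\gamma$ represents some $\mu^g$. If $g=0$, the circle sum only adds a homotopy sphere summand away from $K$. If $g\ne0$, the pushout is an amalgamated product. Then $\pi_1M$ embeds in $\pi$, so it is $\mathbb Z$. Apply Proposition 6.1(b) and Lemma 2.3(b).

(c) By Proposition 6.1(a),
$$n(Z_1)+f(Z_1)=n(Z)+f(Z)-(n+f)+1\le2.$$
By induction, $(W_1,K)$ has a type $P\in\mathcal L_{n(Z_1)}$, and $\gamma$ is conjugate to some $\mu^g$. By Proposition 6.1(c), $(M,\gamma)\cong(M(Q),\mu)$ with $Q\in\mathcal L_n$. Hence $(W,K)$ has type $P*Q[\pm g]\in\mathcal L_{n(Z)}$.

Free curves in $Z_1$ are conjugate to powers of $\mu$ in $\pi'$, and hence in $\pi$. If the leaf has a free curve, then $Q=O$, so that curve is conjugate to a power of $\gamma$. ∎

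By (†), part (b) proves **Theorem B**. Part (a) proves the first assertion of Theorem C. Part (c) gives:

> (‡) If $\mathrm{sc}(K)\le i\le2$, then $K\cong K(P)$ for some $P\in\mathcal L_i$.

## 8. Constructions

Let $\Theta\subset S^2$ be a trivalent graph or a disjoint union of circles, and let $\psi:\Theta\to S^1$ be smooth. The manifold $S^2\times D^2$ thickens the polyhedron
$$Z(\Theta,\psi)=(S^2\times0)\cup\{(z,\rho\psi(z)):z\in\Theta,\ 0\le\rho\le1\}.$$
Its boundary is a copy of $\Theta$. We take $K=S^2\times0$. A circle of $\Theta$ on which $\psi$ has degree $g$ gives a boundary circle representing $\mu^g$.

If $\Theta$ is one circle and $g=1$, we call this polyhedron a *cap*. It has no vertices, and its boundary curve is primitive. By Lemma 3.3(V), gluing a cap to a boundary curve of a closable polyhedron forms a circle sum with $S^4$. In other words, it performs surgery on that curve.

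**Construction 1.** For $\varepsilon=\pm1$, each of the following systems of curves satisfies (∗):
$$\{x,\ \ y^2xy^{-1}x^\varepsilon\},\qquad \{x,\ \ ay^2\bar b,\ \ a\bar b\,x\,b\,y\,\bar a\,x^\varepsilon\}.$$
They define blocks without discs, having one and two vertices respectively. With $x$ marked and the other curves as relators, their presentations are equivalent to $R_1(1,\varepsilon)$ and $R_2(\varepsilon,1)$. The curve $x$ is primitive, since it crosses a 1-handle once.

Let $\Theta$ be a union of circles, with arbitrary degrees. Glue one of these blocks, along $x$, to each boundary curve of $Z(\Theta,\psi)$. Then glue caps to all remaining boundary curves. By Lemmas 3.3(V) and 2.3(b), we obtain:

* a shadow with $k$ vertices of $K(P_1*\dots*P_k)$, for any presentations $P_i=R_1(p_i,\pm p_i)$;
* a shadow with two vertices of $K_2(p,\pm p)$.

**Construction 2.** Let $\Theta$ consist of two disjoint circles joined by an arc, with $\psi=1$ on the arc. Attach a 1-handle to $S^2\times D^2$ at the two trivalent points of $\partial Z(\Theta,\psi)$. Extend the polyhedron across it by $(\text{tripod})\times I$. Match the legs so that the arc leg at each end is joined to a circle leg at the other end. This is compatible with orientability, since every permutation of the legs of a tripod is induced by a rotation of $B^3$.

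The resulting polyhedron $Z$ has two vertices, and $(W(Z),K)$ is the trivial knot in $U_1$. Its single boundary curve $r$ follows the arc once and reads $x\mu^px^{-1}\mu^qx$. Here $p$ and $q$ are the degrees of $\psi$ on the two circles, and can be chosen freely. Gluing on a cap gives a shadow of $K_1(p,q)$ with two vertices.

**Construction 3.** Start from the same $Z$, without the cap. Choose a circle $C\subset S^2$ that crosses the arc once and misses the circles of $\Theta$. Add the annulus $C\times[-1,0]$, which creates a third vertex. Attach a 2-handle along the 0-framed unknot $C\times\{-1\}$, and add its core to the polyhedron. This does not change $(W(Z),K)$ or the homotopy class of $r$ in the complement of $K$.

The torus $C\times S^1$ contains the attaching circle and induces its framing. It meets $r$ exactly once. Surgery turns it into a sphere meeting $r$ once, so $r$ is now primitive.

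By Lemma 3.3(V), gluing an ordinary disc to $r$ now forms a circle sum with $S^4$, and so performs surgery on $r$. The result is a shadow of $K_1(p,q)$ with three vertices. Its regions are four discs on $K$ and two outer discs, so it is special.

## 9. Proofs of Theorems A, C and D

**Proof of Theorem A.** By (‡) and Constructions 1 and 2, for $i\le2$ the knots with $\mathrm{sc}\le i$ are exactly the $K(P)$ with $P\in\mathcal L_i$. It remains to distinguish them.

In $R_j(p,q)$, abelianization sends $\mu$ to $t$ and $x$ to $s=t^{-p-q}$. The Fox derivative with respect to $x$ shows that the Alexander module is $\mathbb Z[t^{\pm1}]/(\Delta)$, where
$$\Delta=(1+s+\dots+s^j)-t^p(s+\dots+s^j).$$
The module of $P*Q$ is the direct sum of those of $P$ and $Q$.

Inverting both $x$ and the relator gives $R_j(p,q)\sim R_j(-q,-p)$, keeping $\mu$ fixed. So each member of $\mathcal L_2$ is equivalent to $O$, to an entry of the table below, or to a product of two entries from its first two rows.

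| Presentation | Range | $\Delta$, up to units |
|---|---|---|
| $R_1(p,-p)$ | $p\ne0$ | $2-t^p$ |
| $R_1(p,p)$ | $p>0$ | $1-t^p+t^{2p}$ |
| $R_1(p,q)$ | $pq\ne0$, $p\ne\pm q$ | $t^{-p}+t^q-1$ |
| $R_2(p,-p)$ | $p\ne0$ | $3-2t^p$ |
| $R_2(p,p)$ | $p>0$ | $1-t^p+t^{2p}-t^{3p}+t^{4p}$ |

We recover the presentation from a nonunit $\Delta$. Let $\kappa$ be the absolute value of the product of its highest and lowest coefficients.

If $\kappa=6$, we are in the fourth row, and $\Delta$ determines $p$.

If $\kappa=2$ or $4$, the presentation has one or two factors $R_1(p,-p)$, respectively. The polynomials $2-t^p$ are irreducible by Eisenstein's criterion, and pairwise non-associate. So factorization recovers these factors, and then any remaining factor.

If $\kappa=1$ and $\Delta$ is not symmetric, we are in the third row. Then $\Delta$ determines the set $\{-p,q\}$, and hence the presentation up to the equivalence above.

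If $\kappa=1$ and $\Delta$ is symmetric, normalize it as $1-\alpha t^p+(\text{higher terms})$ with $\alpha\neq0$, and let $D$ be its degree. The possibilities are:

* $R_1(p,p)$, with $D=2p$;
* $R_2(p,p)$, with $D=4p$ and $\alpha=1$;
* $R_1(p,p)*R_1(p,p)$, with $D=4p$ and $\alpha=2$;
* $R_1(p,p)*R_1(q,q)$ for $q>p$, with $D=2p+2q>4p$.

Again the presentation is determined. Finally, replacing $t$ by $t^{-1}$ replaces $P$ by $P[-1]$, which defines the same knot.

This proves part 3, and shows that the families in parts 1 and 2 are disjoint and nontrivial. With Lemma 2.3(a), parts 1 and 2 follow. Comparing polynomials identifies Naoe's $K_n$ with $K_1(n,-n)$ for $n>0$ and with $K_1(n,n)$ for $n<0$. ∎

**Proof of Theorem C.** The first assertion follows from Proposition 7.1(a). Normal generators of the commutator subgroup generate the Alexander module. For the sum of $k$ copies of $K_1(p,p)$, this module is
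$$\bigl(\mathbb Z[t^{\pm1}]/(1-t^p+t^{2p})\bigr)^k,$$
which needs $k$ generators. So $\mathrm{sc}\ge k$, and Construction 1 gives equality. Different values of $p>0$ give different Alexander polynomials. ∎

**Proof of Theorem D.** A special shadow is a single piece without boundary. If it has at most two vertices, the knot is trivial by Proposition 5.1(b) and (†). For $pq\ne0$, the knot $K_1(p,q)$ has nontrivial Alexander polynomial, and Construction 3 gives it a special shadow with three vertices. ∎

## References

[H] W. Hantzsche, *Einlagerung von Mannigfaltigkeiten in euklidische Räume*, Math. Z. 43 (1938), 38–58.

[KMN] Y. Koda, B. Martelli and H. Naoe, *Four-manifolds with shadow-complexity one*, Ann. Fac. Sci. Toulouse Math. 31 (2022), 1111–1212.

[KN] Y. Koda and H. Naoe, *Shadows of acyclic 4-manifolds with sphere boundary*, Algebr. Geom. Topol. 20 (2020), 3707–3731.

[LP] F. Laudenbach and V. Poénaru, *A note on 4-dimensional handlebodies*, Bull. Soc. Math. France 100 (1972), 337–344.

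[LS] R. Lyndon and P. Schupp, *Combinatorial Group Theory*, Springer, 1977.

[M] B. Martelli, *Four-manifolds with shadow-complexity zero*, Int. Math. Res. Not. 2011, 1268–1351.

[MSZ] J. Meier, T. Schirmer and A. Zupan, *Classification of trisections and the Generalized Property R Conjecture*, Proc. Amer. Math. Soc. 144 (2016), 4983–4997; arXiv:1507.06561.

[N] H. Naoe, *Shadows of 2-knots and complexity*, Algebr. Geom. Topol. 24 (2024), 4651–4695; arXiv:2208.09173.

[O] OpenAI, *A smoothly knotted two-sphere with infinite cyclic knot group*, preprint, 2026 (as cited in arXiv:2607.15062).

[T] V. Turaev, *Quantum Invariants of Knots and 3-Manifolds*, de Gruyter, 1994.
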